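\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\D}{\text{d}}
\newcommand{\pa}{\partial}
\newcommand{\Lie}{\pounds}
\newcommand{\vs}{\varsigma}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bk}{\mathbf k}
\newcommand{\bE}{\mathbf E}
\newcommand{\bC}{\mathbf C}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal Boundary Conditions for Warped AdS$_3$\\ and the Quadratic Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known phase space of warped AdS$_3$ gravity in quadratic ensemble contains only locally warped metrics, has been analyzed one theory at a time, and realizes its algebra only when the $u(1)$ zero mode is frozen. We remove these three restrictions. We require that, in an invariant frame, the metric approach the warped background at a rate $w(\rho)$ with $\int^\infty w^2\D\rho<\infty$, and assume neither a gauge nor an asymptotic expansion. In every covariant metric theory with a warped vacuum, Chern-Simons term allowed, the Virasoro-Kac-Moody charges are then finite, conserved and integrable on all solutions. The level of the quadratic algebra becomes a phase space variable. In Topologically Massive Gravity (TMG) we construct nonlinear solutions carrying a massive graviton of arbitrary radial profile. They show that, in the stretched regime where black holes exist, the falloff is optimal: if the integral diverges, so does the energy of an exact solution. A regular axis selects the vacuum, and the warped Cardy formula gives the black hole entropy.
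\end{abstract}

\tableofcontents

\section{Introduction}

Three-dimensional gravity owes much of its role in holography to the fact that its boundary conditions can be analyzed completely, as Brown and Henneaux did for AdS$_3$ \cite{BH}. Warped AdS$_3$ (WAdS$_3$) black holes \cite{ALPSS} take this program a step toward the Kerr throat. Their asymptotic symmetries form a Virasoro-Kac-Moody algebra \cite{CD,BC}, that of a warped conformal field theory (WCFT) \cite{DHH}. The algebra comes in two presentations. In the \emph{canonical} ensemble the $u(1)$ level is a number, while in the \emph{quadratic} ensemble it is proportional to the zero mode $\tilde P_0$.

Aggarwal, Ciambelli, Detournay and Somerhausen \cite{ACDS} gave a bulk realization of the quadratic ensemble in TMG, by means of a closed-form family of metrics with two chiral functions. It was carried over to general massive gravity \cite{SH} and new massive gravity \cite{SP}, and underlies recent work on near-extremal black holes \cite{DDMT}. This phase space has three limitations. It is defined on shell and theory by theory. All its metrics are locally warped, so the massive graviton is absent. Finally, the quadratic algebra is obtained by fixing a leading coefficient of the metric, which fixes $\tilde P_0$, so that black holes with different $\tilde P_0$ lie in different phase spaces.

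More is known in the canonical ensemble. The falloffs of \cite{CD} exclude the massive modes of stretched WAdS$_3$ \cite{AEG}. Henneaux, Mart\'inez and Troncoso \cite{HMT} relaxed them in TMG so as to admit an exact graviton solution. Their metrics have an expansion built on one fixed power of the radius, with coefficients subject to additional nonlinear conditions. The exponent of a graviton depends on its frequency, however, and is complex at high frequency, so general superpositions are not of this form. Propagating modes were included at the linearized level in certain supergravity truncations in \cite{CGR}, with the symplectic form as the guide. For general higher-derivative Lagrangians, the black hole charges, central terms and entropy were obtained in \cite{DDNZ}.

In this paper we prove the following. Let $w(\rho)$ measure the deviation of the metric from the warped background, in the sense of Sec.~\ref{s3}.
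\begin{enumerate}
\item If $\int^\infty w^2\D\rho<\infty$, then in any covariant metric theory admitting the background, every solution has finite, conserved and integrable charges, which obey the Virasoro-Kac-Moody algebra. There are no other asymptotic symmetries.
\item The same falloffs define a phase space on which $\tilde P_0$ varies and the quadratic algebra holds with $\tilde P_0$ as its level.
\item In stretched TMG this phase space contains nonlinear massive gravitons with two free functions of the radius. For every $w$ with $\int^\infty w^2\D\rho=\infty$ there is an exact solution with infinite energy.
\end{enumerate}
The first and third statements are the warped counterpart of the sharp decay threshold for the ADM mass \cite{DS,Bartnik,Chrusciel}, from which we borrow the idea of controlling a surface integral by a quadratic bulk integral. Our tools are those of the covariant phase space \cite{IW,WZ,BB,Tachikawa}.

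In Sec.~\ref{s2} we recall the metrics of \cite{ACDS} in convenient variables. Sec.~\ref{s3} introduces the boundary conditions, and Sec.~\ref{s4} proves the first two statements. Sec.~\ref{s5} proves the third. Sec.~\ref{s6} treats the vacuum and the entropy. Appendix~\ref{AppA} derives the off-shell identities that we use.

\section{From warped BTZ to chiral metrics}\label{s2}

Consider the metrics
\begin{equation}\label{chiral}
\D s^2=\frac{L^2}{4}\Big[\frac{\D\rho^2}{\rho^2}-\vs\Big(\vs\rho-\frac{T}{\rho}\Big)^2\D u^2+\vs\lambda\,\theta^2\Big],\qquad
\theta=\D\tau+\Big(\vs\rho+\frac{T}{\rho}+\cJ\Big)\D u ,
\end{equation}
with $u\sim u+2\pi$ and arbitrary periodic functions $T(u)$, $\cJ(u)$. The sign $\vs=+1$ gives spacelike and $\vs=-1$ timelike warping. The warp factor obeys $\lambda>0$, and we assume $\lambda\neq1$. The first two terms form a base of constant curvature, and $\D\theta$ is its area form. At large $\rho$ all these metrics are therefore locally isometric to the one with $T=\cJ=0$, which we call $\bar g$. They solve TMG with Chern-Simons coupling $\mu$ when
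\begin{equation}\label{TMGpar}
\lambda=\frac{\mu^2L^2}{9},\qquad \Lambda=\frac{\lambda-4}{3L^2}.
\end{equation}

The coordinates $(\tau,\rho,u)$ are those of the canonical ensemble. To reach the quadratic one, choose $p>0$ and define $x^\pm=t/L\pm\phi$ and $r$ by
\begin{equation}\label{Phi}
\Phi_p:\qquad u=x^+,\qquad \tau=-p\,(x^++x^-),\qquad \rho=\frac{2r^2}{L^2p}.
\end{equation}
Then $g_{++}=j_{++}r^4+h\,r^2+f_{++}+\dots$, and \eqref{chiral} becomes exactly the solution space of \cite{ACDS}, with
\begin{equation}\label{dict}
j_{++}=\frac{\vs(\lambda-1)}{L^2p^2},\qquad h=\frac{\lambda(\cJ-p)}{p},\qquad
f_{++}=\frac{L^2}{4}\big[\vs\lambda(\cJ-p)^2+2(\lambda+1)T\big].
\end{equation}
Their parameter $\Delta$ equals $\vs Lp^2/16G$. The warped BTZ (WBTZ) metrics with parameters $M,J$ have
\begin{equation}\label{WBTZ}
\cJ=p,\qquad \vs p^2=\frac{8G(LM-J)}{L},\qquad T=\frac{2G(LM+J)}{L}.
\end{equation}
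The quadratic algebra of \cite{ACDS} is derived at $\delta p=0$, that is, at fixed $LM-J$.

\section{New boundary conditions}\label{s3}

\subsection{Setup}

We consider any Lagrangian of the form
\begin{equation}\label{Lag}
\mathbf L=\mathcal F\,\text{vol}_g+\text{const}\times\text{tr}\Big(\Gamma\,\D\Gamma+\frac23\Gamma^3\Big),
\end{equation}
where $\mathcal F$ is a smooth function of finitely many polynomial invariants of the curvature and its covariant derivatives. Our only dynamical assumption is that $\bar g$ is a solution.

Set $x=\log\rho$ and introduce the coframe
\begin{equation}\label{frame}
e^0=\vs\rho\,\D u,\qquad e^1=\D x,\qquad e^2=\D\tau .
\end{equation}
Its structure constants are constant, and so are the components of
\begin{equation}
\bar g=\frac{L^2}{4}\big[(e^1)^2-\vs(e^0)^2+\vs\lambda(e^0+e^2)^2\big].
\end{equation}

We call $w(\rho)>0$ a \emph{weight} if, at large $\rho$, the function $\rho^{1/2}w$ is non-increasing and $\rho^\beta w$ is non-decreasing for some $\beta<1$. It follows that $w(2\rho)$ is comparable to $w(\rho)$, that $\rho w^2$ is bounded, and that
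\begin{equation}\label{wprop}
\frac1\rho\le Cw,\qquad \int_\rho^\infty w\,\frac{\D\rho}{\rho}\le 2w,\qquad \int^\rho w\,\D\rho\le C\rho w .
\end{equation}
A weight is \emph{admissible} if
\begin{equation}\label{adm}
\int^\infty w^2\,\D\rho<\infty .
\end{equation}
In that case $\rho w^2\to0$, since it is monotonic and integrable in $x$. Examples are $\rho^{-\beta}$ with $\frac12<\beta<1$, and $\rho^{-1/2}/\log\rho$.

A function is $O(w)$ if it and each of its derivatives with respect to $u,x,\tau$ is bounded by a multiple of $w$. The bounds are uniform on bounded time intervals, and the fields need only be defined for $\rho$ above a value that may depend on the interval. A tensor is $O(w)$ if its components in the frame \eqref{frame} are. Our boundary conditions are
\begin{equation}\label{BC}
g=\bar g+O(w),\qquad w\ \text{admissible}.
\end{equation}
In the coordinates \eqref{Phi}, with $w=w(r^2)$, they read
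\begin{equation}\label{BCq}
\begin{aligned}
g_{++}&=r^4\big[j_{++}+O(w)\big], & g_{+-}&=r^2\Big[-\frac\lambda2+O(w)\Big], & g_{--}&=\frac{\lambda(\lambda-1)}{4j_{++}}+O(w),\\
g_{rr}&=r^{-2}\big[L^2+O(w)\big], & g_{r+}&=r\,O(w), & g_{r-}&=r^{-1}O(w).
\end{aligned}
\end{equation}
They are stated off shell. In the quadratic ensemble we let $j_{++}$ vary at fixed sign and add one scalar relation, eq.~\eqref{mixed} below.

\subsection{Relation to earlier falloffs}

The metrics \eqref{chiral} and the falloffs of \cite{CD} have $g-\bar g=O(1/\rho)$, and so obey \eqref{BC} for every weight. The expansions of \cite{HMT}, whose parameter lies in $0<\alpha<3/2$, obey \eqref{BC} with $w=\rho^{-\beta}$ for any $\frac12<\beta<\min(1,2-\alpha)$. The weight $\rho^{-1/2}/\log\rho$ contains all of these at once. The extra conditions of \cite{HMT} serve to make the surface integrals finite off shell. We evaluate charges on solutions and need no such conditions.

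\section{Symmetries and charges}\label{s4}

We first find all vector fields preserving \eqref{BC}. We then construct their charges, compute the central terms, and pass to the quadratic ensemble.

\subsection{Asymptotic symmetries}

The vector fields with $\Lie_\xi\bar g=O(w)$ are exactly
\begin{equation}\label{AKV}
\xi=\epsilon(u)\pa_u-\epsilon'(u)\pa_x+\sigma(u)\pa_\tau+\zeta,\qquad \zeta=O(w).
\end{equation}
Indeed, the first three terms send $e^0\to0$, $e^1\to-\epsilon''\D u$ and $e^2\to\sigma'\D u$, and $\D u=O(1/\rho)$. Also $\Lie_\zeta\bar g=O(w)$. The Lie derivative along \eqref{AKV} preserves $O(w)$ tensors, so $\Lie_\xi g=O(w)$ for every metric obeying \eqref{BC}.

Conversely, the $11$, $01$, $12$, $00$ and $22$ components of $\Lie_\xi\bar g=O(w)$ are
\begin{align}
\pa_x\xi^x&=O(w),\label{k1}\\
(\lambda-1)\rho\,\pa_x\xi^u+\vs\lambda\,\pa_x\xi^\tau+\vs\rho^{-1}\pa_u\xi^x&=O(w),\label{k2}\\
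\lambda\rho\,\pa_x\xi^u+\vs\lambda\,\pa_x\xi^\tau+\pa_\tau\xi^x&=O(w),\label{k3}\\
(\lambda-1)(\xi^x+\pa_u\xi^u)+\vs\lambda\rho^{-1}\pa_u\xi^\tau&=O(w),\label{k4}\\
\rho\,\pa_\tau\xi^u+\vs\,\pa_\tau\xi^\tau&=O(w).\label{k5}
\end{align}
By \eqref{k1} and \eqref{wprop}, $\xi^x=B(u,\tau)+O(w)$. Equations \eqref{k2} and \eqref{k3} then bound $\rho\,\pa_x\xi^u$ and $\pa_x\xi^\tau$, so that $\xi^u=\epsilon(u,\tau)+O(1/\rho)$ and $\xi^\tau=O(\log\rho)$. Now \eqref{k5} gives $\pa_\tau\epsilon=0$, and \eqref{k4} gives $B=-\epsilon'$ because $\lambda\ne1$. Since $\pa_\tau B=0$, equations \eqref{k2} and \eqref{k3} improve to $\xi^u=\epsilon+O(w/\rho)$ and $\xi^\tau=\sigma(u,\tau)+O(w)$. Finally \eqref{k5} gives $\pa_\tau\sigma=0$, which proves \eqref{AKV}.

Modulo the vectors $\zeta$, the Lie bracket is
\begin{equation}
[(\epsilon_1,\sigma_1),(\epsilon_2,\sigma_2)]=(\epsilon_1\epsilon_2'-\epsilon_2\epsilon_1',\ \epsilon_1\sigma_2'-\epsilon_2\sigma_1').
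\end{equation}
The family \eqref{chiral} is preserved by the choice
\begin{equation}
\zeta=\frac{\epsilon''}{2(\vs\rho^2-T)}\Big[\pa_u-\Big(\vs\rho+\frac T\rho+\cJ\Big)\pa_\tau\Big]-\frac{\epsilon''}{2\rho}\pa_\tau ,
\end{equation}
for which, in agreement with \cite{ACDS},
\begin{equation}\label{var}
\delta T=\epsilon T'+2\epsilon'T-\tfrac12\epsilon''',\qquad \delta\cJ=(\epsilon\cJ)'+\sigma'.
\end{equation}

\subsection{Surface charges and algebra}\label{s42}

Write $\delta\mathbf L=\bE\cdot\delta g+\D\Theta$, and let $\omega$ be the symplectic current. The Bianchi identity reads $\bE\cdot\Lie_\xi g=\D\bC_\xi$, where $\bC_\xi$ vanishes on solutions. The surface charge form $\bk_\xi[\delta g;g]$ is covariant and obeys, \emph{off shell} and for field-independent $\xi$,
\begin{gather}
\D\bk_\xi[\delta g]=\omega(\delta g,\Lie_\xi g)+\delta\bC_\xi-\iota_\xi(\bE\cdot\delta g),\label{id1}\\
\oint\big(\delta_1\bk_\xi[\delta_2g]-\delta_2\bk_\xi[\delta_1g]\big)=-\oint\iota_\xi\,\omega(\delta_1g,\delta_2g).\label{id2}
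\end{gather}
These are derived in Appendix~\ref{AppA}. Here $\oint$ runs over a circle of constant $\rho$ and $\tau$.

\paragraph{The basic estimate.} Let $g$ obey \eqref{BC}, not necessarily on shell, and let $\gamma_1,\gamma_2=O(w)$. The frame components of a covariant expression are fixed smooth functions of the frame components of its arguments and of their frame derivatives. Hence $\omega(\gamma_1,\gamma_2)=O(w^2)$. Since $\bar g$ is a solution, $\bE=O(w)$ and $\bE\cdot\gamma_1=O(w^2)$.

Now evaluate these forms on vectors with bounded coefficients in the basis $\pa_u,\pa_x,\pa_\tau$, such as \eqref{AKV}. Only $\pa_u$ is large in the frame, of size $\rho$, and by antisymmetry it can fill at most one slot. Therefore
\begin{equation}\label{est}
\omega(\gamma_1,\gamma_2)(\xi_1,\xi_2)=O(\rho w^2),\qquad (\bE\cdot\gamma_1)(\xi_1,\xi_2,\xi_3)=O(\rho w^2).
\end{equation}
The right-hand sides tend to zero, and they are integrable in $x$ by \eqref{adm}. In particular the symplectic form converges at infinity, and no symplectic flux escapes. The Virasoro vectors are as large as $\rho$ in the frame, but \eqref{est} shows that this costs nothing.

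\paragraph{Finiteness and conservation.} For a solution $g$, put $\gamma=g-\bar g$ and $g_s=\bar g+s\gamma$, and define
\begin{equation}\label{Hdef}
H^\rho_\xi[g]=\int_0^1\D s\oint\bk_\xi[\gamma;g_s],\qquad H_\xi=\lim_{\rho\to\infty}H^\rho_\xi .
\end{equation}
The metrics $g_s$ are not solutions, but they obey \eqref{BC}. Integrate \eqref{id1} over $s$ and over a cylinder joining two circles. The term $\delta\bC_\xi$ integrates to $\bC_\xi[g]-\bC_\xi[\bar g]=0$, and the other two are bounded by \eqref{est}. A radial cylinder gives
\begin{equation}\label{cauchy}
\big|H^{\rho_2}_\xi-H^{\rho_1}_\xi\big|\le C\int_{\rho_1}^{\rho_2}w^2\,\D\rho ,
\end{equation}
so the limit exists. A cylinder at fixed $\rho$ gives a difference $O(\rho w^2)$ between two times, so $H_\xi$ is conserved. The same argument shows that $\oint\bk_\xi[\delta g;g]$ converges for every $O(w)$ linearized solution $\delta g$.

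\paragraph{Integrability.} Vary \eqref{Hdef}, use \eqref{id2}, and integrate by parts in $s$. This gives
\begin{equation}
\delta H^\rho_\xi=\oint\bk_\xi[\delta g;g]+\int_0^1s\,\D s\oint\iota_\xi\,\omega(\gamma,\delta g)\big|_{g_s}.
\end{equation}
The last term is $O(\rho w^2)$. The convergence is uniform along any family of solutions for which $g-\bar g$ and $\delta g$ are uniformly $O(w)$. Hence
\begin{equation}
\delta H_\xi=\lim_{\rho\to\infty}\oint\bk_\xi[\delta g;g].
\end{equation}
We have not assumed that $g$ is connected to $\bar g$ through solutions. The result is also free of the usual ambiguity. Adding $\D\mathbf B$ to $\omega$, with $\mathbf B$ a covariant bilinear one-form, changes the charge by $\oint\mathbf B(\delta g,\Lie_\xi g)=O(\rho w^2)$.

\paragraph{Trivial vectors.} Let $\zeta=O(w)$. Multiply it by a function of $\rho/R$ that vanishes for $\rho\le R$ and equals one for $\rho\geq2R$. This does not change $H_\zeta$, and the new vector is $O(w)$ uniformly in $R$. By \eqref{cauchy}, $|H_\zeta|\le C\int_R^\infty w^2\D\rho$ for all large $R$, so $H_\zeta=0$. In the same way $\oint\bk_\zeta[\delta g]\to0$.

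\paragraph{Algebra.} Define $\{H_\xi,H_\eta\}=\delta_\eta H_\xi=\lim\oint\bk_\xi[\Lie_\eta g;g]$. This is antisymmetric by \eqref{anti}, so the vectors $\zeta$ act trivially on all charges. Covariance of $\bk$ says that
\begin{equation}
\Lie_\eta\big(\bk_\xi[\gamma]\big)=\bk_{[\eta,\xi]}[\gamma]+\bk_\xi[\Lie_\eta\gamma]+(\delta_\eta\bk_\xi)[\gamma],
\end{equation}
where $\delta_\eta$ acts on the metric alone. Combining this with \eqref{id2}, we obtain
\begin{equation}
\frac{\D}{\D s}\oint\bk_\xi[\Lie_\eta g_s;g_s]=\oint\Big(\bk_{[\xi,\eta]}[\gamma;g_s]+\iota_\eta\,\D\bk_\xi[\gamma;g_s]-\iota_\xi\,\omega(\gamma,\Lie_\eta g_s)\Big).
\end{equation}
Insert \eqref{id1} and integrate over $s$. The term $\delta\bC_\xi$ drops out again, and everything except the first term is $O(\rho w^2)$. Thus, on every solution,
\begin{equation}\label{rep}
\{H_\xi,H_\eta\}=H_{[\xi,\eta]}+\mathcal K(\xi,\eta),\qquad \mathcal K(\xi,\eta)=\lim\oint\bk_\xi[\Lie_\eta\bar g;\bar g].
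\end{equation}

\subsection{Central extensions}

Since $\mathcal K$ involves only the background, we may compute it on the chiral metrics. Call $L[\epsilon]$ and $P[\sigma]$ the charges of the two parts of \eqref{AKV}.

The frame components of \eqref{chiral} depend only on $\cJ/\rho$ and $T/\rho^2$. Each $u$ derivative comes with a factor $1/\rho$. The frame components of $\xi$ are $\vs\rho\epsilon$, $-\epsilon'$ and $\sigma$, and the circle contributes $\rho\,\D u$. Expanding \eqref{Hdef} in $1/\rho$ and integrating by parts, we find
\begin{equation}
H_\xi^\rho=\oint\D u\,\big(a_0\,\rho\,\epsilon\cJ+a_1\epsilon T+a_2\epsilon\cJ^2+a_3\epsilon\cJ'+a_4\sigma\cJ\big)+O(1/\rho),
\end{equation}
with constants $a_i$. Finiteness forces $a_0=0$. By \eqref{var}, the antisymmetry $\delta_\sigma L[\epsilon]=-\delta_\epsilon P[\sigma]$ forces $a_3=0$ and $a_4=2a_2$. Two constants remain, which we call $c$ and $k$:
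\begin{equation}\label{LP}
L[\epsilon]=\oint\D u\;\epsilon\Big(\frac{c}{12\pi}T+\frac{k}{8\pi}\cJ^2\Big),\qquad P[\sigma]=\frac{k}{4\pi}\oint\D u\;\sigma\cJ .
\end{equation}
Equations \eqref{var} and \eqref{LP} determine $\mathcal K$. For the modes $L_n=L[e^{inu}]$ and $P_n=P[e^{inu}]$, the algebra on the full phase space is therefore
\begin{equation}\label{can}
\begin{gathered}
i\{L_m,L_n\}=(m-n)L_{m+n}+\frac{c}{12}m^3\delta_{m+n,0},\\
i\{L_m,P_n\}=-nP_{m+n},\qquad i\{P_m,P_n\}=\frac k2\,m\,\delta_{m+n,0}.
\end{gathered}
\end{equation}
We assume from now on that $c,k\ne0$, so that no nonzero pair $(\epsilon,\sigma)$ is trivial.

The two signs of $\vs$ are related. The substitution $\rho\to i\rho$, $\tau\to-i\tau$, $\cJ\to-i\cJ$ has unit Jacobian and takes \eqref{chiral} with $\vs=1$ to \eqref{chiral} with $\vs=-1$. It leaves the constant curvature invariants unchanged. On these metrics $\bE$ and $\bk_\xi$ are tensor polynomials whose coefficients depend only on those invariants. Hence both signs solve the same theory. Since $\sigma\to-i\sigma$, they have the same $c$ and opposite $k$, and we write
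\begin{equation}
k=-\frac{\vs\,\bar c}{6}.
\end{equation}
In TMG, comparison of \eqref{LP} with the charges of \cite{ACDS} through \eqref{dict} gives
\begin{equation}\label{cTMG}
c=\frac{\mu^2L^2+9}{3G\mu},\qquad \bar c=\frac{\mu L^2}{3G}.
\end{equation}
These are the numbers $c_R$ and $c_L$ of \cite{ALPSS}. The sign of $\Lambda$ has played no role.

\subsection{The quadratic ensemble with varying $\Delta$}

We define the quadratic phase space as the set of solutions obeying \eqref{BCq}, for \emph{any} $p>0$, together with
\begin{equation}\label{mixed}
P_0=\frac{k\,p}{2}.
\end{equation}
This ties the leading coefficient $j_{++}$ to a subleading one. The condition is linear in the deviation from the background: $\pa_\tau$ has bounded frame components, so $P_0=\lim\oint\bk_{\pa_\tau}[g-\bar g;\bar g]$. On chiral metrics it reduces to the condition $\oint h\,\D u=0$ of \cite{ACDS}. All WBTZ black holes with $LM>J$ now lie in a single phase space.

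A variation of $p$ is not $O(w)$, but it is a diffeomorphism up to $O(w)$ terms. From \eqref{Phi},
\begin{equation}
\hat\delta g\equiv\delta g-\frac{\delta p}{p}\,\Lie_\eta g=O(w),\qquad \eta=(x^++x^-)\pa_--\frac r2\pa_r .
\end{equation}
We take $\omega(\hat\delta_1g,\hat\delta_2g)$ as the symplectic current. By \eqref{id1} it differs from the original one by a corner term,
\begin{equation}\label{corner}
\omega(\hat\delta_1g,\hat\delta_2g)=\omega(\delta_1g,\delta_2g)+\D\Big(\frac{\delta_1p}{p}\,\bk_\eta[\delta_2g]-\frac{\delta_2p}{p}\,\bk_\eta[\delta_1g]\Big),
\end{equation}
of the kind familiar from \cite{DF}. This choice is part of the definition. With it, $\Phi_p$ identifies the quadratic phase space with the open subset $P_0/k>0$ of the canonical one, symplectic form included. All results of Sec.~\ref{s42} carry over. This extends to every solution the state-dependent change of coordinates used in \cite{DHH,CSS,ACDS}.

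From \eqref{Phi}, $\pa_-=-p\,\pa_\tau$ and $\pa_+=\pa_u-p\,\pa_\tau$. The charge variations of $\sigma\pa_-$ and $\epsilon\pa_+-\frac12\epsilon'r\pa_r$ are thus
\begin{equation}\label{nonint}
-p\,\delta P[\sigma]\qquad\text{and}\qquad \delta L[\epsilon]-p\,\delta P[\epsilon].
\end{equation}
On chiral metrics in TMG these coincide with the non-integrable expressions of \cite{ACDS}, including the terms in $\delta j_{++}$. The prescription \eqref{corner} therefore agrees with theirs wherever both apply.

The obstruction to integrating \eqref{nonint} is $\delta p\wedge\delta P_n$. It is removed by adding a rigid translation to each generator:
\begin{equation}
\tilde p_n=\big(e^{inx^+}+b_n\big)\pa_-,\qquad
\tilde\ell_n=e^{inx^+}\Big(\pa_+-\frac{in}{2}r\pa_r\Big)+b_n\pa_-,
\end{equation}
where $b_0=0$ and $b_n=P_n/P_0$ for $n\neq0$. Indeed, by \eqref{mixed}, $-p\,(\delta P_n+b_n\delta P_0)$ is an exact variation, and the charges are
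\begin{equation}\label{tilde}
\tilde P_n=-\frac2kP_0P_n+\frac1kP_0^2\,\delta_{n,0},\qquad \tilde L_n=L_n+\tilde P_n .
\end{equation}
This is the nonlinear map proposed in field theory in \cite{DHH}. The zero modes generate $\pa_-$ and $\pa_+$ themselves. Since $P_0$ is central in \eqref{can}, the brackets follow directly:
\begin{equation}\label{quad}
\begin{aligned}
i\{\tilde L_m,\tilde L_n\}&=(m-n)\tilde L_{m+n}+\frac{c}{12}m^3\delta_{m+n,0},\\
i\{\tilde L_m,\tilde P_n\}&=-n\tilde P_{m+n}+n\tilde P_0\,\delta_{m+n,0},\\
i\{\tilde P_m,\tilde P_n\}&=-2m\,\tilde P_0\,\delta_{m+n,0}.
\end{aligned}
\end{equation}
This is the quadratic algebra.\footnote{The last term of the mixed bracket is not displayed in \cite{ACDS}, although it follows from the charges given there. The shift $\tilde L_m\to\tilde L_m-\frac12\tilde P_m+\frac14\tilde P_0\delta_{m,0}$ removes it and leaves the other brackets unchanged. We keep it so that $\tilde L_0$ generates $\pa_+$.} Its level is set by $\tilde P_0=\vs\bar c\,p^2/24$, which is now a non-constant function on phase space.

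\section{Massive gravitons in TMG}\label{s5}

We now show that the phase space contains the local degree of freedom of TMG, and that \eqref{adm} cannot be weakened. We work in the stretched black hole regime, $\vs=1$ and $\mu L>3$. In this section $w$ is any weight, admissible or not.

\subsection{Nonlinear solutions}\label{s51}

Take a metric independent of $u$,
\begin{equation}
\D s^2=\psi^4\big[q_{ab}\D x^a\D x^b+(\D u+A)^2\big],\qquad \D A=f\,\text{vol}_q .
\end{equation}
The Chern-Simons term is Weyl invariant, and on the metric in brackets it reduces to the integral of $fR+f^3$ \cite{GIJP}, where $R$ is the curvature of $q$. With a suitable orientation of the base, and up to boundary terms, the TMG action is
\begin{equation}
I=\frac1{8G}\int\text{vol}_q\Big[\psi^2\Big(R+\frac12f^2\Big)+8(\nabla\psi)^2-2\Lambda\psi^6+\frac{1}{2\mu}(fR+f^3)\Big].
\end{equation}
Trade $f$ for $X=\psi^2+f/2\mu$, and impose the definition of $f$ with a multiplier $Y$:
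\begin{gather}
I=\frac1{8G}\int\Big[\big(XR+8(\nabla\psi)^2+U\big)\text{vol}_q+Y(\D A-f\,\text{vol}_q)\Big],\label{I2}\\
U=2\mu^2(X-\psi^2)^2(2X-\psi^2)-2\Lambda\psi^6 .
\end{gather}
The $X$ equation gives $Y=\psi^2f+(R+3f^2)/2\mu$, and the $A$ equation makes $Y$ constant. We set $Y=0$, which leaves a dilaton gravity coupled to one scalar.

Use the conformal gauge $q=e^{2\Omega}(\D x^2-\D z^2)$. Primes and dots now denote $\pa_x$ and $\pa_z$. With $\Box=\pa_x^2-\pa_z^2$ and $D_\pm=\pa_x\pm\pa_z$, the field equations are
\begin{gather}
\Box X=e^{2\Omega}U,\qquad 16\,\Box\psi=e^{2\Omega}U_\psi,\qquad 2\,\Box\Omega=e^{2\Omega}U_X,\label{evol}\\
\mathcal C_\pm\equiv D_\pm^2X-2D_\pm\Omega\,D_\pm X-8(D_\pm\psi)^2=0 .\label{constr}
\end{gather}
Equations \eqref{evol} imply $D_\mp\mathcal C_\pm=0$, so the constraints need only be solved at $z=0$. The background $\bar g$ corresponds to $z=\sqrt{\lambda/(\lambda-1)}\,\tau$ and
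\begin{equation}
\bar\psi^4=\frac{L^2}{4}(\lambda-1)\rho^2,\qquad \bar X=\frac23\bar\psi^2,\qquad e^{2\bar\Omega}=\frac{L^2}{4\bar\psi^4},\qquad \bar A=\sqrt{\frac{\lambda}{\lambda-1}}\,\frac{\D z}{\rho}.
\end{equation}
Using \eqref{TMGpar}, on this background
\begin{equation}\label{Ubar}
e^{2\bar\Omega}U=\bar X,\qquad U_X=0,\qquad e^{2\bar\Omega}U_\psi=4\bar\psi,\qquad e^{2\bar\Omega}U_{\psi\psi}=20-16\lambda ,
\end{equation}
and \eqref{evol}, \eqref{constr} are satisfied.

We claim that \emph{any} two functions
\begin{equation}\label{data}
\psi|_{z=0}=\bar\psi\,\big(1+O(w)\big),\qquad \dot\psi|_{z=0}=\bar\psi\,O(w)
\end{equation}
are the data of an exact solution near infinity with $g=\bar g+O(w)$.

To solve the constraints, choose $X=\bar X$ and $\dot X=0$ at $z=0$. Then $\mathcal C_+=\mathcal C_-$ gives $\dot\Omega=-8\dot\psi\psi'/\bar X=O(w)$. After eliminating $\ddot X$ with \eqref{evol}, the other constraint is
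\begin{equation}\label{Ham}
\mathcal H\equiv2X''-2\Omega'X'-2\dot\Omega\dot X-8(\psi'^2+\dot\psi^2)-e^{2\Omega}U=0 .
\end{equation}
It is linear in $y=e^{-2(\Omega-\bar\Omega)}$:
\begin{equation}\label{yeq}
y'+\Big[4-\frac{8(\psi'^2+\dot\psi^2)}{\bar X}\Big]y=\frac{e^{2\bar\Omega}U}{\bar X}.
\end{equation}
Both the bracket and the right-hand side are $1+O(w)$, so the integrating factor is comparable to $\rho$. By \eqref{wprop}, every solution is $y=1+O(w)$.

To evolve the data, set $Z=(X/\bar X-1,\ \psi/\bar\psi-1,\ \Omega-\bar\Omega)$. Since $U$ is homogeneous of degree three in $(X,\psi^2)$, equations \eqref{evol} take the autonomous form
\begin{equation}
\Box Z+\mathsf B\,Z'=N(Z),
\end{equation}
with $\mathsf B$ a constant matrix and $N$ smooth, $N(0)=0$. This is a semilinear wave system in $1+1$ dimensions. Fix $z_0>0$. If the data on $[x-z_0,x+z_0]$ are small enough, Picard iteration along the characteristics gives a solution in the domain of dependence of that interval. Gronwall's inequality bounds each derivative of the solution by a multiple of the size of the data and their derivatives, with constants independent of $x$. Our data are $O(w)$, and $w$ changes by a bounded factor over the interval. So the solution exists for $|z|\le z_0$ and all large $x$, and $Z=O(w)$.

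Finally, integrating $\D A=f\,\text{vol}_q$ from infinity in the gauge $A_x=0$ gives $A_z=\bar A_z+O(w/\rho)$. Hence $g=\bar g+O(w)$, as claimed.

These solutions are not diffeomorphic to \eqref{chiral}. In a locally warped metric the Killing vector along the fibre commutes with $\pa_u$, which forces $\D X\wedge\D\psi=0$. Here $\D X\wedge\D\psi=\bar X\dot\psi\,\D x\wedge\D z$ at $z=0$. For admissible $w$ the solutions belong to the phase space of Sec.~\ref{s4}, as do their images under the asymptotic symmetries.

\subsection{Linearized spectrum}

As a check, linearize in the gauge $\delta X=0$, with $\delta\psi=v$ and $\delta q=2e^{2\bar\Omega}(m\,\D x^2-n\,\D z^2)$. The three equations for $q$ are
\begin{equation}
\dot m=-\frac{6\dot v}{\bar\psi},\qquad (m+n)'=-\frac{12v'}{\bar\psi},\qquad (n-m)'-2m=\frac{6v}{\bar\psi}.
\end{equation}
Up to a static term in $m$ proportional to $1/\rho$, they give $m=(n-m)'=-6v/\bar\psi$. By \eqref{Ubar} the $\psi$ equation is $\Box v+\frac12\bar\psi\,[(n-m)'-m]=(\frac54-\lambda)v$, and so
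\begin{equation}
\Box v=\Big(\frac54-\lambda\Big)v .
\end{equation}
The axisymmetric graviton is a free field on the flat $(z,x)$ plane, and the metric perturbation has size $\rho^{-1/2}v$. A mode of frequency $\varpi$ in $\tau$ falls off as $\rho^{-\mathsf h}$, with
\begin{equation}
\mathsf h=\frac12\pm\sqrt{\frac54-\lambda-\frac{\lambda-1}{\lambda}\,\varpi^2}\,.
\end{equation}
This is the spectrum found in \cite[eq.~(4.7)]{AEG} by a three-dimensional computation. Modes with complex $\mathsf h$ have infinite energy and were discarded there. Their smooth wave packets decay faster than any power of $x$, but in general not exponentially. They are admitted by $w=\rho^{-1/2}/\log\rho$, and in general by no power $\rho^{-\beta}$ with $\beta>\frac12$. Condition \eqref{adm} says that the envelope of $v$ is square integrable in $x$.

\subsection{Optimality of the falloff}

Suppose that $\int^\infty w^2\D\rho=\infty$. Let $W(x)$ be the convolution of $\bar\psi w$ with a non-negative bump function. Then $W$ is comparable to $\bar\psi w$, and $W/\bar\psi=O(w)$. Consider the exact solution with $\psi=\bar\psi$ and $\dot\psi=W$ at $z=0$. Equation \eqref{yeq} becomes
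\begin{equation}\label{mass}
\big(\bar X(y-1)\big)'=8W^2y .
\end{equation}
Since $y\to1$ and $\int W^2\D x$ is comparable to $\int w^2\D\rho$, the quantity $\bar X(y-1)$ diverges. We now show that it is the energy, up to a constant factor and bounded terms.

Let $\xi=\pa_z$. Let $\delta g$ be the linear perturbation of $\bar g$ with
\begin{equation}
\delta X=X-\bar X,\qquad \delta\psi=\psi-\bar\psi,\qquad \delta\Omega=-\tfrac12(y-1),
\end{equation}
and with $\delta A_z$ the decaying solution of $\D\delta A=\delta(f\,\text{vol}_q)$. Then $\delta g=g-\bar g+O(w^2)$. As $\xi$ has bounded frame components,
\begin{equation}
H^\rho_\xi=\oint\bk_\xi[\delta g;\bar g]+O(\rho w^2).
\end{equation}
The vector $\xi$ is Killing for $\bar g$, so \eqref{id1} reduces to $\D\bk_\xi=\delta\bC_\xi$. From \eqref{I2}, on the slice $z=0$ and up to an overall orientation,
\begin{equation}
8G\oint\bC_\xi=\pm\mathcal H\,\D x+(\iota_\xi A)\,\D Y-Y\iota_\xi\D A .
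\end{equation}
On this slice $\delta X=\delta\psi=0$, so \eqref{Ham} and \eqref{Ubar} give $\delta\mathcal H=(\bar X(y-1))'$. The last two terms linearize to $\D(\delta Y\,\iota_\xi\bar A)$, because $\Lie_\xi\bar A=0$.

Now $Y/\rho^2$ is a fixed smooth function of the frame components of the metric and their derivatives, and it vanishes on both $g$ and $\bar g$. Hence $\delta Y=O(\rho^2w^2)$ and $\delta Y\,\iota_\xi\bar A=O(\rho w^2)$, which is bounded. Together with \eqref{mass}, this gives
\begin{equation}
H^\rho_{\pa_z}=\pm\frac1G\int^{\log\rho}W^2y\,\D x+\text{bounded terms}.
\end{equation}
The energy diverges. Covariant corner terms are $O(\rho w^2)$ and cannot cancel the divergence.

To summarize, in stretched TMG the charges are finite on all solutions with $g=\bar g+O(w)$ \emph{if and only if} $\int^\infty w^2\D\rho<\infty$.

\section{Entropy matching}\label{s6}

We return to a general theory \eqref{Lag} and to the WBTZ family \eqref{WBTZ}. By \eqref{LP} and \eqref{tilde}, its charges are
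\begin{equation}\label{zero}
\tilde L_0=\frac{c\,T}{6},\qquad \tilde P_0=\frac{\vs\,\bar c\,p^2}{24}.
\end{equation}

\subsection{The vacuum}

Enhancement of isometries requires $T=-\frac14$ but leaves $p$ free, and \cite{ACDS} fixed $p$ by appealing to the AdS$_3$ limit. The absence of a conical defect, used in the canonical ensemble in \cite{DHH,DDNZ}, gives an intrinsic criterion. We show that it suffices by itself.

We ask that the metric extend to a smooth, connected, locally warped spacetime in which $K=\pa_\phi=\pa_u$ generates rotations about an axis, with minimal period $2\pi$. Put $F=\theta(K)-p$, which equals $\vs\rho+T/\rho$ near infinity. On the base of unit radius,
\begin{equation}
\D F=-\iota_K\D\theta,\qquad |\D F|^2=F^2-4\vs T,\qquad \nabla K=\pm F\,\text{vol}.
\end{equation}
Locally homogeneous metrics and their Killing vectors are analytic, so these relations hold in any such extension. On the axis $K=0$, hence $F=-p$ and $\D F=0$, which gives $p^2=4\vs T$. There $K$ acts with rate $p$, as a boost if $\vs=1$ and as a rotation if $\vs=-1$. Therefore
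\begin{equation}
\vs=-1,\qquad p=1,\qquad T=-\frac14,\qquad\text{that is,}\qquad J=0,\quad M=-\frac1{8G}.
\end{equation}
Conversely, for these values and $\rho=e^\chi/2$, the metric is global timelike WAdS$_3$,
\begin{equation}
\D s^2=\frac{L^2}{4}\Big[\D\chi^2+\sinh^2\chi\,\D u^2-\lambda\big(\D\tau+(1-\cosh\chi)\D u\big)^2\Big],
\end{equation}
which is smooth at $\chi=0$. It is the metric proposed in \cite{ACDS}, and \eqref{zero} gives
\begin{equation}\label{vac}
\tilde L_0^{\rm vac}=-\frac{c}{24},\qquad \tilde P_0^{\rm vac}=-\frac{\bar c}{24}.
\end{equation}

\subsection{Bulk thermodynamics and the warped Cardy formula}

For $\vs=1$ and $T>0$ the horizon lies at $\rho=\sqrt T$. It is generated by $\pa_++(2\sqrt T/p)\,\pa_-$, with surface gravity $2\sqrt T$. Both $T$ and $p$ can now be varied within one phase space, and the first law \cite{IW,Tachikawa} reads
\begin{equation}
\delta S=\frac{\pi}{\sqrt T}\Big(\delta\tilde L_0+\frac{2\sqrt T}{p}\,\delta\tilde P_0\Big)=\delta\Big(\frac{\pi c}{3}\sqrt T+\frac{\pi\bar c}{6}\,p\Big).
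\end{equation}
We normalize $S$ to vanish when the horizon shrinks to zero size. For $c,\bar c>0$, equations \eqref{zero} and \eqref{vac} then give
\begin{equation}
S=4\pi\sqrt{-\tilde L_0^{\rm vac}\tilde L_0}+4\pi\sqrt{-\tilde P_0^{\rm vac}\tilde P_0},
\end{equation}
which is the warped Cardy formula of \cite{DHH} in quadratic ensemble. This recovers the matchings of \cite{ACDS,SH,SP,DDNZ} by a single argument, valid for all Lagrangians \eqref{Lag}.

\section{Conclusions and outlook}

A single square-integrability condition gives a phase space for WAdS$_3$ in every covariant metric theory that admits it. The phase space includes propagating modes, and it carries the quadratic algebra with a dynamical level. In stretched TMG the condition is also necessary.

Several questions remain open. We proved necessity only in stretched TMG, and the solutions of Sec.~\ref{s51} are constructed only near infinity. The vacuum lies in the sector $\vs=-1$ and the black holes in the sector $\vs=1$, and we have not joined the two. The gravitons of TMG carry negative energy \cite{AEG}, so we make no claim of stability, nor of a lower bound on $\tilde L_0$ over the whole phase space. Our results are classical, and do not address the quantum objection to the quadratic ensemble raised in \cite{ACDM}.

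The estimate \eqref{est} uses little beyond the homogeneity of the background and the existence of a single large direction. It would be natural to try it on theories with matter and on the near-horizon geometry of extremal Kerr.

\appendix
\section{Off-shell identities}\label{AppA}

We derive \eqref{id1} and \eqref{id2}, which are standard for covariant Lagrangians \cite{IW,WZ,BB}, in a way that includes the Chern-Simons term.

Let $\omega=\delta_1\Theta(\delta_2g)-\delta_2\Theta(\delta_1g)$. The only non-covariant part of $\Theta$ is a multiple of $\text{tr}(\Gamma\wedge\delta\Gamma)$. It contributes a multiple of $\text{tr}(\delta_1\Gamma\wedge\delta_2\Gamma)$ to $\omega$, which is a tensor. Thus $\omega$ and $\bE$ are covariant, $\omega$ is closed in field space, and
\begin{equation}\label{dom}
\D\omega(\delta_1g,\delta_2g)=\delta_2\bE\cdot\delta_1g-\delta_1\bE\cdot\delta_2g .
\end{equation}
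Set $\delta_2g=\Lie_\xi g$ and use $\bE\cdot\Lie_\xi g=\D\bC_\xi$. The right-hand side becomes $\D\iota_\xi(\bE\cdot\delta g)-\D\delta\bC_\xi$. So the right-hand side of \eqref{id1} is closed for every $\xi$. A form of less than top degree that is local, linear in an arbitrary field and identically closed is the exterior derivative of a local form, which can be built covariantly \cite{Wald}. This defines $\bk_\xi$ and proves \eqref{id1}.

Next, suppose that a one-form is local and linear in a set of vector fields, and is closed for every choice of them. Then its integral over a circle vanishes: cut the vector fields off away from the circle, and move the circle out of their support.

Apply this to the antisymmetrized variation of \eqref{id1}. Since $\omega$ is covariant and closed in field space,
\begin{equation}
\delta_1\big[\omega(\delta_2g,\Lie_\xi g)\big]-\delta_2\big[\omega(\delta_1g,\Lie_\xi g)\big]=-\Lie_\xi\,\omega(\delta_1g,\delta_2g).
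\end{equation}
The terms in $\bC_\xi$ cancel, and by \eqref{dom} those in $\bE$ give $\iota_\xi\D\omega$. Hence
\begin{equation}
\D\Big(\delta_1\bk_\xi[\delta_2g]-\delta_2\bk_\xi[\delta_1g]+\iota_\xi\,\omega(\delta_1g,\delta_2g)\Big)=0
\end{equation}
for every $\xi$, which proves \eqref{id2}.

Finally, on a solution, \eqref{id1} and the antisymmetry of $\omega$ show that $\bk_\xi[\Lie_\eta g]+\bk_\eta[\Lie_\xi g]$ is closed for all $\xi$ and $\eta$. The same cutoff argument gives
\begin{equation}\label{anti}
\oint\bk_\xi[\Lie_\eta g;g]=-\oint\bk_\eta[\Lie_\xi g;g].
\end{equation}

\end{document}
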